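\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Leb}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Maximal Gaps for Lacunary Dilates via Coupon Collecting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \((a_n)_{n\ge1}\) be positive reals with \(a_{n+1}\ge qa_n\), where
\(q>1\), and let \(G_N(x)\) be the largest gap between the points
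\(a_1x,\ldots,a_Nx\) modulo one. We give a short elementary proof that, for
Lebesgue-almost every \(x\),
\[
  NG_N(x)=\log N+O_q(\log\log N).
\]
This contains the bounds of Peres and Yang for integer sequences, their
theorem on divisibility chains, and the one-dimensional Lebesgue case of their
later limit theorem. The proof treats the points as the draws of a coupon
collector and consists of three linear recursions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write \(\bbT=\bbR/\bbZ\), and let \(\Leb\) denote Lebesgue measure on \(\bbR\)
or on \(\bbT\). For a sequence \((a_n)_{n\ge1}\) of positive reals and
\(x\in\bbR\), the maximal gap of the first \(N\) dilates is
\begin{equation}\label{eq:gap}
  G_N(x)=\sup\{\Leb(J):\ J\subset\bbT\text{ is an arc containing none of }
  a_1x,\ldots,a_Nx\}.
\end{equation}
When the dilates are replaced by independent uniform points, the maximal gap
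is almost surely \((\log N+O(\log\log N))/N\), and the order of this error
term cannot be reduced~\cite{Devroye}.

Our standing hypothesis is Hadamard's gap condition
\begin{equation}\label{eq:H}
  a_{n+1}\ge qa_n\quad(n\ge1),\qquad q>1.
\end{equation}
For integer sequences satisfying~\eqref{eq:H}, Peres and
Yang~\cite[Theorem~1.1]{PY1} showed that, for almost every \(x\),
\begin{equation}\label{eq:PY}
  \frac12\le\liminf_{N\to\infty}\frac{NG_N(x)}{\log N}
  \le\limsup_{N\to\infty}\frac{NG_N(x)}{\log N}
  \le1+2\Gamma\le\frac{q+1}{q-1},
\end{equation}
where
\[
  \Gamma=\limsup_{L\to\infty}\,\sup_{p\ge1}\,
  \frac1L\sum_{p\le m<n\le p+L}\frac{a_m}{a_n}.
\]
They also showed that the limit exists and equals \(1\) if \(a_n\mid a_{n+1}\)
for all \(n\) \cite[Theorem~1.2]{PY1}. In a second paper~\cite{PY2} they
obtained the limit \(1\) for every real sequence satisfying~\eqref{eq:H}.
The purpose of this note is to give a much simpler proof of these statements.
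The proof also yields an error term of the same order as for independent
points.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:H}. There is a constant \(C=C(q)\) such that, for
Lebesgue-almost every \(x\in\bbR\) and all sufficiently large \(N\),
\begin{equation}\label{eq:lower}
  NG_N(x)\ge\log N-C\log\log N
\end{equation}
and
\begin{equation}\label{eq:upper}
  NG_N(x)\le\log N+C\log\log N.
\end{equation}
In particular, \(NG_N(x)/\log N\to1\) almost everywhere.
\end{theorem}

\begin{remark}
Since \(a_m/a_n\le q^{m-n}\) for \(m<n\), we have \(0\le\Gamma\le1/(q-1)\).
Theorem~\ref{thm:main} therefore implies all of~\eqref{eq:PY}, as well as the
theorem on divisibility chains.
\end{remark}

\subsection{Related work and comparison}

Before~\cite{PY1}, the known almost-sure bounds had the form
\(G_N(x)=O((\log N)^\kappa/N)\). Chow and Technau~\cite{CT} obtained
\(\kappa=3+\varepsilon\), and Stefanescu~\cite{S1,S2} obtained
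\(\kappa=2+\varepsilon\) and then \(\kappa=2\).

The two papers of Peres and Yang are the closest to this one. Both estimate
the probability that a prescribed arc is missed. This probability depends on
the arc: for \(a_n=2^n\), visits to a short arc around \(0\) come in clusters.
Their sharp upper bounds therefore separate ordinary arcs from exceptional
ones, and their lower bounds use second moments over pairs of arcs.
In~\cite{PY1}, the constant \(1\) is reached through a count of short returns,
mixed-radix digits, Suen's inequality and the Lov\'asz local lemma. The
one-dimensional argument in~\cite[Section~2]{PY2} uses blocks with
compensated survival weights, a lemma that derives integer relations between
frequencies from large pair intersections, and a case analysis of these
relations. The paper~\cite{PY2} also covers convex bodies in higher dimensions
and measures with polynomial Fourier decay, which we do not consider. Its
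limit theorems are stated without an error term.

We follow the total number of empty arcs instead. The proof needs no blocks,
no classification of arcs, no second moment and no correlation inequality.

Several ingredients are borrowed. Discarding the last \(O(\log N)\) indices to
gain near-independence is the scale separation of Peres and Schlag~\cite{PS}.
Section~\ref{sec:elementary} implements it with the one-point estimate and
boundary count of~\cite{PY1}, and Lemma~\ref{lem:mean} is a discrete,
one-sided form of the escape recursion in~\cite[Lemma~3.2]{PY1}. The passage
from finitely many arcs and a subsequence to all gaps and all \(N\) is also as
in~\cite{PY1}. Lemma~\ref{lem:contraction} is an elementary inequality of
Lasota--Yorke type~\cite{LY}; see~\cite{GNS} for the use of such inequalities
to bound escape rates. The simplification comes from two steps: the reciprocal
potential of Proposition~\ref{prop:lower}, and the two-stage argument of
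Proposition~\ref{prop:upper}, an instance of the familiar device of
sprinkling.

\subsection{Overview of the method and organization}

Cut the circle into \(M\) equal cells, and let \(K_n\) count the cells that
are empty after \(n\) points. For independent points this is the coupon
collector's problem~\cite{ER}. Each draw multiplies \(\E K_n\) by \(1-1/M\)
and multiplies \(\E[1/(K_n+1)]\) by at most \(1+1/M\). These two facts show
that the last cell is filled at time about \(M\log M\).

Section~\ref{sec:elementary} shows that \(a_nx\) is nearly uniform given the
cells that were empty \(h=O(\log M)\) steps earlier. In \(h\) steps the count
\(K_n\) changes by at most \(h\). In Section~\ref{sec:lower} we absorb this
delay by using \(1/(K_n+2h)\) in place of \(1/(K_n+1)\), and obtain the lower
bound.

In Section~\ref{sec:upper}, the recursion for \(\E K_n\) shows that only
\(O(h)\) cells are empty, on average, at time \(M\log M\). A crude estimate,
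valid for every cell, then fills them all in \(O(M\log\log M)\) further steps.

\section{Elementary estimates}\label{sec:elementary}

We have \(G_N(-x)=G_N(x)\), and we may replace \((a_n)\) by \((Ra_n)\) for
arbitrarily large integers \(R\). It is therefore enough to prove
Theorem~\ref{thm:main} for almost every \(x\in[0,1)\), assuming that
\[
  a_1\ge1\qquad\text{and}\qquad a_{n+1}-a_n\ge1\quad(n\ge1).
\]
The symbols \(\PP\) and \(\E\) refer to Lebesgue measure on \([0,1)\), and
implied constants depend only on \(q\).

\begin{lemma}[Counting periods]\label{lem:periods}
If \(I\subset\bbR\) is a bounded interval, \(A\subset\bbT\) is measurable and
\(a>0\), then
\[
  \bigl|\Leb\{x\in I:ax\in A\}-\Leb(I)\Leb(A)\bigr|\le\frac{\Leb(A)}a.
\]
\end{lemma}

\begin{proof}
Every interval of length \(1/a\) meets \(\{x:ax\in A\}\) in measure
\(\Leb(A)/a\). Up to endpoints, \(I\) contains \(\lfloor a\Leb(I)\rfloor\)
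disjoint intervals of this length and is covered by \(\lceil a\Leb(I)\rceil\)
of them.
\end{proof}

Fix an integer \(M\ge3q/(q-1)\) and any partition of \(\bbT\) into \(M\)
half-open arcs \([u,u+1/M)\), called \emph{cells}. Let \(U_n=U_n(x)\) be the
union of the cells that contain none of \(a_1x,\ldots,a_nx\), and let
\(K_n=M\Leb(U_n)\) be their number. For \(n\le0\), set \(U_n=\bbT\) and
\(K_n=M\). The sets \(U_n\) decrease, and
\begin{equation}\label{eq:step}
  K_{n-1}-K_n=\ind\{a_nx\in U_{n-1}\}\qquad(n\ge1).
\end{equation}
Define the delay
\[
  h=\Bigl\lceil\frac{4\log M}{\log q}\Bigr\rceil,
  \qquad\text{so that}\qquad a_{n+h}\ge M^4a_n.
\]

\begin{lemma}[Delayed mixing]\label{lem:mixing}
Let \(n\ge1\).
\begin{enumerate}
\item[\textup{(i)}] The interval \([0,1)\) can be partitioned into at most
\(a_{n+h}/M^2\) intervals on each of which \(U_n\) is constant.
\item[\textup{(ii)}] For every \(f:\{0,\ldots,M\}\to[0,1]\),
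\[
  \Bigl|\E\bigl[f(K_{n-h})\ind\{a_nx\in U_{n-h}\}\bigr]
  -\frac1M\E\bigl[f(K_{n-h})K_{n-h}\bigr]\Bigr|\le\frac1{M^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As \(x\) runs through \([0,1)\), the point \(a_kx\) changes cell at most
\(Ma_k+1\) times. Cutting at all these places for \(k\le n\) produces at most
\[
  1+\sum_{k=1}^n(Ma_k+1)\le3M\sum_{k=1}^na_k
  \le\frac{3q}{q-1}Ma_n\le M^2a_n\le\frac{a_{n+h}}{M^2}
\]
intervals. This proves (i).

If \(n\le h\), then \(U_{n-h}=\bbT\) and the difference in (ii) is zero.
Otherwise, (i) gives a partition into at most \(a_n/M^2\) intervals on which
\(U_{n-h}\) is constant. On each of them, Lemma~\ref{lem:periods} with
\(A=U_{n-h}\) bounds the error by \(1/a_n\).
\end{proof}

\section{A reciprocal potential and the lower bound}\label{sec:lower}

\begin{proposition}[Early covering is unlikely]\label{prop:lower}
For every \(N\ge1\),
\[
  \PP\{K_N=0\}\le\frac{4h}M\,e^{N/M}.
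\]
\end{proposition}

\begin{proof}
Put \(Y_n=1/(K_n+2h)\), which is nondecreasing in \(n\). By~\eqref{eq:step},
\(Y_n\) differs from \(Y_{n-1}\) only if \(a_nx\in U_{n-1}\subset U_{n-h}\),
and then the difference is at most \((K_n+2h)^{-2}\). Since
\(K_n\ge K_{n-h}-h\), it follows that
\[
  Y_n-Y_{n-1}\le\frac{\ind\{a_nx\in U_{n-h}\}}{(K_{n-h}+h)^2}.
\]
Apply Lemma~\ref{lem:mixing}(ii) with \(f(k)=(k+h)^{-2}\), and use
\(k/(k+h)^2\le1/(k+2h)\). This gives
\[
  \E Y_n-\E Y_{n-1}\le\frac{\E Y_{n-h}}M+\frac1{M^2}
  \le\frac1M\Bigl(\E Y_{n-1}+\frac1M\Bigr).
\]
Thus \(\E Y_n+1/M\) grows by a factor of at most \(1+1/M\) at each step. Its
initial value is at most \(2/M\), so \(\E Y_N\le2e^{N/M}/M\). On the event
\(K_N=0\) we have \(Y_N=1/(2h)\), and Markov's inequality completes the proof.
\end{proof}

We will let \(M\) run through the values \(M_k=\lceil e^{\sqrt k}\rceil\), for
\(k\) large. They satisfy \(\log M_k\sim\sqrt k\) and
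\(M_{k+1}/M_k=1+O(1/\log M_k)\). Suppose that
\begin{equation}\label{eq:times}
  N_k=M_k\bigl(\log M_k+O(\log\log M_k)\bigr),
\end{equation}
and that \(N\) lies between \(N_k\) and one of \(N_{k-1},N_{k+1}\). Then also
\(N/M_k=\log M_k+O(\log\log M_k)\). Taking logarithms gives
\(\log M_k=\log N+O(\log\log N)\), and hence
\begin{equation}\label{eq:interpolation}
  N/M_k=\log N+O(\log\log N).
\end{equation}

\begin{proof}[Proof of~\eqref{eq:lower}]
Let \(N_k=\lfloor M_k(\log M_k-4\log\log M_k)\rfloor\). With \(M=M_k\),
Proposition~\ref{prop:lower} shows that \(K_{N_k}=0\) has probability at most
\(4h(\log M_k)^{-4}=O(k^{-3/2})\). By the Borel--Cantelli lemma, for almost
every \(x\) we have \(G_{N_k}(x)\ge1/M_k\) for all large \(k\). Given a large
\(N\), choose \(k\) with \(N_{k-1}<N\le N_k\). Then
\[
  NG_N(x)\ge NG_{N_k}(x)\ge N/M_k,
\]
and~\eqref{eq:lower} follows from~\eqref{eq:interpolation}.
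\end{proof}

\section{The upper bound in two stages}\label{sec:upper}

The first stage fills all but \(O(h)\) cells on average.

\begin{lemma}[Mean number of empty cells]\label{lem:mean}
For every \(n\ge0\), we have \(\E K_n\le Me^{-n/M}+4h\).
\end{lemma}

\begin{proof}
Let \(n\ge1\). If \(a_nx\in U_{n-h}\setminus U_{n-1}\), then \(a_nx\) shares a
cell with \(a_kx\) for some \(k\ge1\) with \(n-h<k<n\). In that case
\((a_n-a_k)x\) lies within \(1/M\) of an integer. Since \(a_n-a_k\ge1\),
Lemma~\ref{lem:periods} shows that this has probability at most \(4/M\) for
each \(k\). By~\eqref{eq:step} and Lemma~\ref{lem:mixing}(ii) with \(f=1\),
\[
  \E K_{n-1}-\E K_n
  \ge\frac{\E K_{n-h}}M-\frac1{M^2}-\frac{4(h-1)}M
  \ge\frac{\E K_{n-1}-4h}M.
\]
Hence \(\E K_n-4h\le(1-1/M)(\E K_{n-1}-4h)\). Iterate this, starting from
\(K_0=M\).
\end{proof}

In the second stage the rate of filling no longer has to be sharp, so we can
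pass to a subsequence with large ratios.

\begin{lemma}[Contraction of a survivor set]\label{lem:contraction}
Let \(J\subset\bbT\) be an arc of length \(0<s\le1/3\), and let
\(b_0,b_1,\ldots\) be positive reals with \(b_{j+1}\ge8b_j\). Let
\(F_0\subset\bbR\) be a union of at most \(c\) bounded intervals, and put
\(F_{j+1}=\{x\in F_j:b_jx\notin J\}\). Then, for every integer \(t\ge0\),
\[
  \Leb(F_t)\le e^{-3st/4}\Bigl(\Leb(F_0)+\frac{2sc}{b_0}\Bigr).
\]
\end{lemma}

\begin{proof}
Let \(m_j=\Leb(F_j)\), and let \(v_j\) be the number of components of \(F_j\)
divided by \(b_j\). In passing to \(F_{j+1}\), a component \(I\) of \(F_j\)
loses measure at least \(s\Leb(I)-s/b_j\), by Lemma~\ref{lem:periods}. It
breaks into at most \(b_j\Leb(I)+2\) intervals, because \(\{x:b_jx\notin J\}\)
consists of one interval per period \(1/b_j\). Summing over the components and
using \(b_{j+1}\ge8b_j\), we get
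\[
  m_{j+1}\le(1-s)m_j+sv_j,\qquad v_{j+1}\le\frac{m_j+2v_j}8.
\]
Since \(s\le1/3\), these inequalities give
\[
  m_{j+1}+2sv_{j+1}
  \le\Bigl(1-\frac{3s}4\Bigr)m_j+\frac34\cdot2sv_j
  \le\Bigl(1-\frac{3s}4\Bigr)(m_j+2sv_j).
\]
The lemma follows by iteration, as \(v_0\le c/b_0\).
\end{proof}

\begin{proposition}[Late covering is unlikely]\label{prop:upper}
Let \(d=\lceil\log8/\log q\rceil\). If \(t\ge0\) is an integer and
\(N=\lceil M\log M\rceil+h+dt\), then
\[
  \PP\{K_N>0\}\le6h\,e^{-3t/(4M)}.
\]
\end{proposition}

\begin{proof}
Put \(n=\lceil M\log M\rceil\) and \(b_j=a_{n+h+dj}\), so that
\(b_{j+1}\ge8b_j\). For a cell \(J\), let
\(F_0=\{x\in[0,1):J\subset U_n(x)\}\). By Lemma~\ref{lem:mixing}(i), this set
is a union of at most \(b_0/M^2\) intervals. If \(J\subset U_N(x)\), then
\(x\in F_0\) and \(b_jx\notin J\) for \(0\le j<t\). So
Lemma~\ref{lem:contraction}, with \(s=1/M\), gives
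\[
  \PP\{J\subset U_N\}\le e^{-3t/(4M)}\bigl(\PP\{J\subset U_n\}+2M^{-3}\bigr).
\]
Summing over the \(M\) cells yields
\(\PP\{K_N>0\}\le e^{-3t/(4M)}(\E K_n+1)\). Finally,
\(\E K_n+1\le4h+2\le6h\) by Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:upper}]
Take \(M=M_k\) and \(t=\lceil8M\log\log M\rceil\), and let \(N_k\) be the
corresponding time in Proposition~\ref{prop:upper}. It
satisfies~\eqref{eq:times}. Put \(r=\lceil\log M\rceil\), and apply the
proposition to each of the \(r\) partitions obtained by rotating a fixed one
through \(i/(rM)\), \(0\le i<r\). Every arc longer than \((1+1/r)/M\) contains
a cell of one of these partitions. Therefore
\[
  \PP\Bigl\{G_{N_k}>\frac{1+1/\log M_k}{M_k}\Bigr\}
  \le6rh(\log M_k)^{-6}=O(k^{-2}).
\]
By the Borel--Cantelli lemma, almost every \(x\) belongs to only finitely many
of these events. For such an \(x\) and large \(N\), choose \(k\) with
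\(N_k\le N<N_{k+1}\). By~\eqref{eq:interpolation},
\[
  NG_N(x)\le NG_{N_k}(x)\le\Bigl(1+\frac1{\log M_k}\Bigr)\frac N{M_k}
  =\log N+O(\log\log N).
\]
This proves~\eqref{eq:upper} and completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CT}
S.~Chow and N.~Technau,
Dispersion and Littlewood's conjecture,
\emph{Adv. Math.} \textbf{447} (2024); arXiv:2307.14871.

\bibitem{Devroye}
L.~Devroye,
Laws of the iterated logarithm for order statistics of uniform spacings,
\emph{Ann. Probab.} \textbf{9} (1981), 860--867.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi,
On a classical problem of probability theory,
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{6} (1961),
215--220.

\bibitem{GNS}
S.~Galatolo, I.~Nisoli and B.~Saussol,
An elementary way to rigorously estimate convergence to equilibrium and escape
rates, arXiv:1404.7113 (2014).

\bibitem{LY}
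A.~Lasota and J.~A.~Yorke,
On the existence of invariant measures for piecewise monotonic
transformations,
\emph{Trans. Amer. Math. Soc.} \textbf{186} (1973), 481--488.

\bibitem{PS}
Y.~Peres and W.~Schlag,
Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine
approximation,
\emph{Bull. Lond. Math. Soc.} \textbf{42} (2010), 295--300.

\bibitem{PY1}
Y.~Peres and B.~Yang,
Maximal gaps for dilated lacunary integer sequences,
arXiv:2606.28860 (2026).

\bibitem{PY2}
Y.~Peres and B.~Yang,
Maximal volume of convex bodies avoiding random points and lacunary dilates,
arXiv:2610.09790 (2026).

\bibitem{S1}
E.~Stefanescu,
The dispersion of dilated lacunary sequences, with applications in
multiplicative Diophantine approximation,
\emph{Adv. Math.} \textbf{461} (2025); arXiv:2406.19802.

\bibitem{S2}
E.~Stefanescu,
On the maximal volume of empty convex bodies amidst multivariate dilates of a
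lacunary integer sequence, arXiv:2504.03575 (2025).

\end{thebibliography}

\end{document}
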